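\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand\R{\mathbb R}
\newcommand\Sp{\mathbb S}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Competitors with equal spreading speeds]{Long-time dynamics of $n$ competing species with\\ equal diffusion and growth rates:\\ Division of the habitat into sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Lotka-Volterra competition-diffusion system in $\R^N$ for any number of species with compactly supported initial densities. The species share the same diffusion rate and intrinsic growth rate, so their spreading speeds coincide, a case excluded from the existing spreading theory. We show that the invaded ball need not be organised in concentric shells. For every positive competition matrix, all the linearly stable equilibria can appear in a single invasion, each in prescribed directions and on a positive fraction of the ball, and this happens for an open set of initial data. No comparison principle for the system is required. The selection is governed by a continuous vector valued function on the unit sphere, which records the composition of the leading edge. For $n$ strong competitors with a common competition coefficient, we prove that for almost all initial data the ball splits into cones, each held by one species, and we identify the winner in almost every direction. For two unequal strong competitors which both win some directions, we obtain the exact spreading sets for almost all data.
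\end{abstract}

\maketitle

\section{Introduction}

We study the invasion of an empty habitat by $n$ competing species, described by the Lotka-Volterra system
\begin{equation}\label{sys}
\begin{cases}
\displaystyle\partial_tu_i=\Delta u_i+f_i(u),\quad f_i(u):=u_i\Big(1-\sum_{j=1}^na_{ij}u_j\Big), & t>0,\ x\in\R^N,\ 1\le i\le n,\\
u(0,x)=u^0(x), & x\in\R^N,
\end{cases}
\end{equation}
where $n,N\geq1$, all the entries of $A=(a_{ij})$ are positive, and the initial data are \emph{admissible}, namely
\begin{equation}\label{data}
u_i^0\in C(\R^N)\mbox{ has compact support},\quad u_i^0\ge0,\quad u_i^0\not\equiv0\qquad(1\le i\le n).
\end{equation}
This problem has a unique bounded solution, which is positive for $t>0$. The species differ only in the way they compete, and each of them alone would spread with speed $2$. For $n\ge3$ the system has in general no comparison principle.

We write $\Sp$ for the unit sphere of $\R^N$, $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\|\xi\|=\sum_i|\xi_i|$ for $\xi\in\R^n$. An equilibrium $p\in[0,\infty)^n$ is called \emph{stable} if all the eigenvalues of $Df(p)$ have negative real parts. We say that $p$ {\bf occupies} an open set $\Omega\subset\R^N$ if
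\[
\lim_{t\to\infty}u(t,tx)=p\quad\mbox{locally uniformly for }x\in\Omega .
\]
The state $0$ always occupies $\{|x|>2\}$, and the problem is to find what occupies $B_2$.

For one species, the positive equilibrium occupies the whole ball \cite{AW}. The front lies at a bounded distance from the sphere of radius
\[
X(t):=2t-\kappa\ln t,\qquad\kappa:=\frac{N+2}2,
\]
and the initial data only produce a bounded, direction dependent shift; see \cite{Br,Ga,Duc,RRR}. The known results for two species with different speeds also give a radial picture; see \cite{GL} for weak-strong competition, \cite{LLL} for weak competition, and \cite{Ca,PWZ,BG} for strong competition. In the last case the system is
\[
u_t=d\Delta u+ru(1-u-av),\quad v_t=\Delta v+v(1-v-bu),\qquad a,b>1,
\]
the two speeds are $c_u=2\sqrt{dr}$ and $c_v=2$, and the following is known.
\medskip

\noindent{\bf Theorem A.} (\cite{PWZ} for $N=1$; \cite{BG} for $N\ge2$ and indicator functions as data.) {\it Suppose that the data are compactly supported, that the bistable front replaces $(0,1)$ by $(1,0)$ with a speed $c_{uv}>0$, and that $(u,v)\to(1,0)$ locally uniformly. If $c_u>c_v$, then $(1,0)$ occupies $B_{c_u}$. If $c_u<c_v$, then $(1,0)$ occupies $B_{c_{uv}}$ and $(0,1)$ occupies $\{c_{uv}<|x|<c_v\}$.}
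\medskip

Guo \cite{Guo} obtained nonradial spreading sets from unbounded initial supports. He points out that the critical case $c_u=c_v$ remains undetermined even for compact supports, where the outcome depends on the data. Much less is known for $n\geq3$. Shu and Xiao \cite{SX} treat any number of species on the line, when all the competition coefficients are equal and one species is strictly faster than the others.

In \eqref{sys} no species is faster than another. We address two questions:
\[
\mbox{{\bf (a)} Is the long-time picture still radial?\qquad {\bf (b)} What decides the winner?}
\]
Sectors are a familiar feature of expanding microbial colonies, where they are attributed to random genetic drift \cite{HHRN}. We will see that the deterministic system \eqref{sys} produces them too.

For an open set $E\subset\Sp$ and $c\in[0,2)$, define
\[
\Omega_c(E):=\big\{x:\ c<|x|<2,\ \ |x-2\tau\nu|>c(1-\tau)\ \mbox{ for all }\tau\in[0,1],\ \nu\in\Sp\setminus E\big\}.
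\]
These are the points which cannot be reached by time $1$, at speed $c$, from the origin or from the parts of the front with directions outside $E$. The set $\Omega_c(E)$ is open, increases with $E$ and decreases with $c$. For each $\nu\in E$ it contains all the points of $B_2$ near $2\nu$, so it has positive volume if $E\neq\emptyset$. Moreover, $\Omega_0(E)$ is the cone $\{r\nu:0<r<2,\ \nu\in E\}$.

Our first result answers {\bf (a)} in the negative for every matrix with at least two stable equilibria.

\begin{theorem}\label{th1}
Let $A$ be any matrix with positive entries, and let $p^1,\dots,p^J$ be stable equilibria. There is $c\in(0,2)$ with the following property. For any nonempty open sets $O_1,\dots,O_J\subset\Sp$ with pairwise disjoint closures, there exist $R>0$ and admissible data $u^0$ supported in $\overline B_R$ such that
\[
p^j\mbox{ occupies }\Omega_c(O_j)\quad\mbox{for every }j=1,\dots,J.
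\]
The same holds for all admissible data which are supported in $\overline B_R$ and uniformly close enough to $u^0$.
\end{theorem}

The $p^j$ may be communities of several species, and the kinetic system may have other attractors of any kind. No relation between the $p^j$ is assumed. Thus a community which loses every direct contest with the others can keep a positive fraction of the habitat forever.

We turn to {\bf (b)}. The next result introduces the quantity which makes the selection.

\begin{theorem}\label{th2}
Let $A$ be any matrix with positive entries.
\begin{itemize}
\item[{\rm (i)}] For all admissible data there exist a continuous function $\alpha=\alpha[u^0]:\Sp\to(0,\infty)^n$ and a constant $C$ such that, for every $Z>0$,
\begin{equation}\label{edge}
\limsup_{t\to\infty}\ \max_{\nu\in\Sp,\ 0\le z\le Z}\big\|e^zu\big(t,(X(t)+z)\nu\big)-z\,\alpha(\nu)\big\|\le C .
\end{equation}
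\item[{\rm (ii)}] On the admissible data supported in a fixed ball, $u^0\mapsto\alpha[u^0]$ is continuous in the uniform norms. For admissible $\psi$,
\[
\lim_{\delta\to0^+}\frac{\alpha[\delta\psi](\nu)}{\delta|\ln\delta|}=(4\pi)^{-N/2}\int_{\R^N}e^{x\cdot\nu}\psi(x)\rd x\quad\mbox{uniformly for }\nu\in\Sp.
\]
\item[{\rm (iii)}] Suppose that $A$ is symmetrizable, namely $\omega_ia_{ij}=\omega_ja_{ji}$ for some $\omega_1,\dots,\omega_n>0$. Then
\[
u\big(t,(X(t)+z)\nu\big)\to\Phi_{\alpha(\nu)}(z)\quad\mbox{as }t\to\infty,
\]
uniformly in $\nu$ and locally uniformly in $z\in\R$. Here $\Phi_\beta$ is the unique bounded nonnegative solution of $\Phi''+2\Phi'+f(\Phi)=0$ on $\R$ with $\Phi(z)=(z\beta+O(1))e^{-z}$ as $z\to\infty$.
\end{itemize}
\end{theorem}

In particular, every species persists at the front in every direction. A stable community takes over behind the front wherever the leading edge carries the species in nearly the proportions of that community:

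\begin{theorem}\label{th3}
Let $A$ be any matrix with positive entries, and let $p$ be a stable equilibrium. There exist $\eta>0$ and $c\in(0,2)$, depending only on $A$ and $p$, such that for all admissible data $p$ occupies $\Omega_c(E)$, where
\[
E:=\Big\{\nu\in\Sp:\ \Big\|\frac{\alpha(\nu)}{\|\alpha(\nu)\|}-\frac p{\|p\|}\Big\|<\eta\Big\}.
\]
\end{theorem}

We obtain a sharp criterion when each species harms all its rivals equally, and more than it harms itself:
\smallskip

\noindent$(\mathbf K):$\quad $n\ge2$, \ $a_{ii}=1$, \ and \ $a_{ij}=k_j>1$ for $i\ne j$.
\smallskip

\noindent This covers the symmetric model $k_1=\dots=k_n$ and, after scaling the densities, every strongly competing pair in \eqref{sys}. Such a matrix is symmetrizable, with $\omega_i=k_i$. We need the following known facts.
\medskip

\noindent{\bf Proposition B.} {\it {\rm (i) (See \cite{Br,NRR}.)} There is a decreasing solution $\phi_*$ of $\phi''+2\phi'+\phi(1-\phi)=0$ with $\phi_*(-\infty)=1$ and $\phi_*(z)=(z+O(1))e^{-z}$ as $z\to\infty$.

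{\rm (ii) (\cite{Gar,Kan,GuoLin})} For $a,b>1$ there is a unique $c=c(a,b)$ for which the problem
\[
\begin{cases}
\phi_1''+c\phi_1'+\phi_1(1-\phi_1-a\phi_2)=0,\quad \phi_2''+c\phi_2'+\phi_2(1-\phi_2-b\phi_1)=0,\\
\phi_1'<0<\phi_2',\quad(\phi_1,\phi_2)(-\infty)=(1,0),\quad(\phi_1,\phi_2)(\infty)=(0,1)
\end{cases}
\]
has a solution. Moreover, $|c(a,b)|<2$, $c(b,a)=-c(a,b)$, and $c(a,b)$ has the sign of $b-a$.}
\medskip

Under $(\mathbf K)$, let $P_i$ be the $i$-th unit vector of $\R^n$, and set
\begin{align*}
&E_i:=\big\{\nu\in\Sp:\ (k_i-1)\alpha_i(\nu)>(k_j-1)\alpha_j(\nu)\mbox{ for all }j\ne i\big\},\\
&c_i:=c\big(\max_{j\ne i}k_j,\ k_i\big),\qquad\Lambda_c(E):=\bigcup_{\nu\in E,\ 0<\tau<1}B_{c(1-\tau)}(2\tau\nu).
\end{align*}
Sets of the form $\Lambda_c(E)$ also occur in \cite{Guo}, where the directions are determined by unbounded initial supports.

\begin{theorem}\label{th4}
Suppose that $(\mathbf K)$ holds. Then for all admissible data and every $i$, the state $P_i$ occupies $\Omega_{|c_i|}(E_i)$ if $c_i\le0$, and occupies $\Lambda_{c_i}(E_i)$ if $c_i>0$.
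\end{theorem}

Ties cannot be excluded for all data, since $k_1=k_2$ and $u_1^0=u_2^0$ imply $u_1\equiv u_2$. The next result shows that they are exceptional, and gives the meaning of ``almost all data'' in the abstract.

\begin{theorem}\label{th5}
Suppose that $(\mathbf K)$ holds and $\psi$ is admissible. There is a continuous, compactly supported function $\chi\ge0$ such that, for almost every $\ep\in[0,1]^n$, the data $u_i^0=\psi_i+\ep_i\chi$ have the following properties.
\begin{itemize}
\item[{\rm (i)}] The open set $E_1\cup\dots\cup E_n$ has full measure in $\Sp$.
\item[{\rm (ii)}] If $k_1=\dots=k_n$, then the cones $\Omega_0(E_i)$ occupied by the $P_i$ fill $B_2$ up to a null set, and
\[
\lim_{t\to\infty}\frac1{|B_{2t}|}\int_{\R^N}u_i(t,x)\rd x=\frac{|E_i|}{|\Sp|}.
\]
\item[{\rm (iii)}] If $n=2$, $k_1>k_2$ and $E_1\ne\emptyset$, then $P_1$ occupies $\Lambda_{c_1}(E_1)$ and $P_2$ occupies $B_2\setminus\overline{\Lambda_{c_1}(E_1)}$.
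\end{itemize}
\end{theorem}

\begin{remark}\rm
(i) Let $k_1=\dots=k_n$ and $u_i^0(x)=\delta\psi_0(x-x_i)$ with distinct points $x_i$. By Theorem \ref{th2} (ii), any compact subset of $\{\nu:x_i\cdot\nu>x_j\cdot\nu\mbox{ for all }j\ne i\}$ lies in $E_i$ when $\delta$ is small. So every species released at a vertex of the convex hull of the $x_i$ obtains a sector.

(ii) Let $N=1$, $n=2$ and $k_1\ge k_2$. The same data, with $x_1-x_2$ large and $\delta$ small, give $E_1=\{1\}$ and $E_2=\{-1\}$. Then $P_1$ occupies $(-c_1,2)$ and $P_2$ occupies $(-2,-c_1)$. The second species invades on one side only.

(iii) We do not treat equal speeds that arise from different diffusion rates. For a general matrix, and under $(\mathbf K)$ with $n\ge3$ and unequal $k_j$, the sets in Theorems \ref{th3} and \ref{th4} are not claimed to be maximal.
\end{remark}

The proof of Theorem \ref{th2} adapts the approximation by the Dirichlet heat equation developed for scalar fronts in \cite{HNRR,NRR,RRR}. The functional which defines $\alpha$ is an analytic counterpart of the derivative martingale \cite{LS,SBM}. For one equation on the line, much finer small data expansions than (ii) are in \cite{MRR}. For neutral fractions of a scalar front, the decisive role of the leading edge was shown in \cite{GGHR}. The main new tool here is a norm attached to each stable equilibrium, which satisfies a scalar differential inequality for an arbitrary matrix $A$ (Lemma \ref{lem-norm}). It takes the place of the comparison principle.

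Theorem \ref{th2} is proved in Section 2, Theorems \ref{th1} and \ref{th3} in Section 3, and Theorems \ref{th4} and \ref{th5} in Section 4. Section 5 is an appendix with our convention on differential inequalities and two comparison lemmas.

\section{Proof of Theorem \ref{th2}}

Let $a_-=\min a_{ij}$, $a_+=\max a_{ij}$ and $\rho=\|u\|$. Adding the equations gives
\begin{equation}\label{rho}
\rho(1-a_+\rho)\le\rho_t-\Delta\rho\le\rho(1-a_-\rho).
\end{equation}
Take $C_0\ge1/a_-$ with $\rho(0,x)\le C_0e^{-|x|}$. By comparison with the logistic ODE and with $C_0e^{2t-x\cdot\nu}$, $\nu\in\Sp$,
\begin{equation}\label{basic}
\rho(t,x)\le C_0\min\{1,e^{2t-|x|}\},\qquad\limsup_{t\to\infty}\sup_x\rho(t,x)\le1/a_-.
\end{equation}

Given $\nu\in\Sp$ and a function $h(t,x)$, put
\[
\tilde h(t,y,x'):=e^yh\big(t,(2t+y)\nu+x'\big),\qquad\hat h(t,y):=\int_{\nu^\perp}\tilde h(t,y,x')\rd x',
\]
for $y\in\R$ and $x'\in\nu^\perp$; the variable $x'$ is absent if $N=1$. Both transformations turn $\partial_t-\Delta-1$ into the heat operator. For $\lambda\in(0,1)$, the inequality $|x|\ge\max\{|2t+y|,|x'|\}$ shows that
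\begin{equation}\label{marg}
|h(t,x)|\le e^{\lambda(2t-|x|)}\ \mbox{ for all $x$}\quad\Longrightarrow\quad|\hat h(t,y)|\le C(1+t+|y|)^{N-1}e^{(1-\lambda)y}.
\end{equation}

\begin{lemma}\label{lem-mom}
Let $K\ge1$, $R\ge2$ and $\theta\in(0,1)$. Suppose that $w,W,F$ are bounded and continuous on $[0,\infty)\times\R$, that $w_t=w_{yy}+F$ and $W_t\le W_{yy}$ in the sense of distributions, and that
\[
\begin{cases}
|w|\le W,\quad|F|\le Ke^{-y}W,\quad W(t,y)\le K(t+R)^Ke^{\theta y}\mbox{ for }y\le0,\\
W(0,y)=0\mbox{ for }y\ge R,\quad\int_\R W(0,y)\rd y\le K.
\end{cases}
\]
Then $I(t):=\int_\R y^+w(t,y)\rd y$ converges to a limit $I_\infty$, at a rate depending only on $(K,\theta,R)$. Moreover, with $C=C(K,\theta)$,
\[
m(t):=\int_\R W(t,y)\rd y\le C\,\frac{R+\ln(t+R)}{\sqrt t},\qquad|I_\infty-I(0)|\le C\sqrt R\ln R.
\]
\end{lemma}

\begin{proof}
Let $T=t+R$, $M=(K+3)/\theta$ and $b=b(t)=M\ln T$. The Dirichlet heat kernel of the half line,
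\[
G(t,y,\xi)=(4\pi t)^{-1/2}e^{-(y-\xi)^2/4t}\big(1-e^{-y\xi/t}\big),
\]
satisfies $G\le t^{-1/2}\min\{1,y\xi/t\}$ and $\int_0^\infty G\rd y\le\xi/\sqrt t$. Fix $t>0$. Since $W(\tau,-b(t))\le KT^{-3}$ for $0\le\tau\le t$, comparison on $[0,t]\times[-b(t),\infty)$ gives
\[
W(t,y)\le\int_{-b}^RG(t,y+b,\xi+b)W(0,\xi)\rd\xi+KT^{-3}e^{t/T-(y+b)/\sqrt T}\quad\mbox{for }y\ge-b.
\]
Also $\int_{-\infty}^{-b}W(t,y)\rd y\le KT^{-3}/\theta$. Hence
\[
m(t)\le C(R+b)t^{-1/2},\qquad W(t,b)\le Ct^{-1/2}\min\{1,b(R+b)/t\}.
\]
Let $I_1(t)=\int(y-b(t))^+w(t,y)\rd y$. The function $W$ lies below the solution of the heat equation with data $W(0,\cdot)$, so $w$ and $F$ have Gaussian decay as $y\to\infty$. We may therefore compute
\[
I_1'(t)=w(t,b)-b'\int_b^\infty w\rd y+\int_b^\infty(y-b)F\rd y.
\]
Thus $|I_1'|\le W(t,b)+(M/T+KT^{-M})m(t)$, which yields
\[
|I_1'(t)|\le Ct^{-1/2}\ \mbox{ for }t\le R,\qquad|I_1'(t)|\le C(R+\ln t)\,t^{-3/2}\ln t\ \mbox{ for }t\ge R.
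\]
In particular $\int_0^\infty|I_1'|\rd t\le C\sqrt R\ln R$. Since $|I-I_1|\le b(t)m(t)$, which tends to $0$ and is at most $C\ln R$ at $t=0$, the lemma follows.
\end{proof}

We now prove the theorem in five steps.
\medskip

{\bf Step 1}. Definition, continuity and positivity of $\alpha$.

We apply Lemma \ref{lem-mom} to $w=\hat u_i$ and $W=\hat\rho$, with $F$ the transform of $-u_i(Au)_i$. By \eqref{basic}, $(Au)_i\le a_+C_0e^{-y}$ and $\rho\le C_0e^{(2t-|x|)/2}$. In view of \eqref{marg}, the hypotheses hold with $\theta=1/4$. So we can define
\begin{equation}\label{alpha}
\alpha(\nu):=(4\pi)^{-N/2}\lim_{t\to\infty}\int_{\R^N}(x\cdot\nu-2t)^+e^{x\cdot\nu-2t}u(t,x)\rd x.
\end{equation}
The limit is uniform in $\nu$, and uniform over bounded sets of data supported in a fixed ball. For fixed $t$ the integral is continuous in $(\nu,u^0)$. Hence so is $\alpha$.

Choose $L$ with $(Au)_i\le e^{-(y+L)}$. Let $\vartheta(\xi)=(\xi-4+4e^{-\xi/2})^+$ for $\xi\ge0$ and $\vartheta(\xi)=0$ for $\xi\le0$. This function is convex and $\vartheta\le\xi^+$. Where it is positive, $\vartheta''=e^{-\xi/2}\ge\xi e^{-\xi}\ge e^{-\xi}\vartheta$. Therefore $\int\vartheta(y+L)\hat u_i(t,y)\rd y$ is nondecreasing in $t$. It is positive at $t=1$ and is at most $I(t)+|L|m(t)$. Thus $\alpha_i(\nu)>0$.
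\medskip

{\bf Step 2}. Small data.

Let $u^0=\delta\psi$ with $\delta=e^{-L}$, $L\geq2$, and $\psi$ supported in $\overline B_{R_0}$. Then $\rho\le C_0\min\{1,e^{2t-|x|-L}\}\le C_0e^{(2t-|x|-L)/2}$, with $C_0$ independent of $L$. By \eqref{marg}, the functions
\[
w(t,y)=e^L\hat u_i(t,y-L),\qquad W(t,y)=e^L\hat\rho(t,y-L)
\]
satisfy the hypotheses of Lemma \ref{lem-mom} with $R=L+R_0$, $\theta=1/4$ and $K$ independent of $L$. Because $m(t)\to0$, we have $I_\infty=(4\pi)^{N/2}\alpha_i(\nu)/\delta$. Hence
\[
(4\pi)^{N/2}\alpha_i(\nu)/\delta=\int(x\cdot\nu+L)^+e^{x\cdot\nu}\psi_i(x)\rd x+O(\sqrt L\ln L).
\]
Together with Step 1, this proves (ii).
\medskip

{\bf Step 3}. The solution at a distance $t^{1/10}$ ahead of the front.

The function $v=\tilde u_i$ satisfies
\[
v_t=\Delta v-qv,\qquad0\le q=(Au)_i\le Ce^{-y},\qquad0\le v\le C_0\min\{1,e^y\}.
\]
For large $t_0$, put $s=\sqrt{t_0}$, $b=(\kappa+2)\ln t_0$, $\ell=t_0^{1/10}$ and $y_0=\ell-\kappa\ln t_0$. Denote by $x_k'$ orthonormal coordinates in $\nu^\perp$. We claim that, as $t_0\to\infty$ and uniformly in $\nu$,
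\begin{equation}\label{mid}
t_0^\kappa v(t,y_0,x')=(\alpha_i(\nu)+o(1))\ell\quad\mbox{for }t_0-2\ell^3\le t\le t_0,\ |x_k'|\le2\ell^2.
\end{equation}
For $\sigma=\pm b$, let $v_\sigma$ solve the heat equation in $\{y>\sigma\}$ for $t>s$, with zero boundary values and $v_\sigma(s)=v(s)$. By comparison,
\[
\exp(-Ct_0e^{-b})\,v_b\le v\le v_{-b}+C_0e^{-b}\quad\mbox{for }s\le t\le t_0,\ y\ge b.
\]
With $\tau=t-s$, the value $v_\sigma(t,y_0,x')$ is the integral of $v(s,\xi,\xi')$ over $\{\xi>\sigma\}$ against the kernel
\[
(4\pi\tau)^{-N/2}e^{-[(y_0-\xi)^2+|x'-\xi'|^2]/4\tau}\big(1-e^{-(y_0-\sigma)(\xi-\sigma)/\tau}\big).
\]
This kernel is everywhere at most $(1+o(1))(4\pi)^{-N/2}t_0^{-\kappa}\ell\,(\xi-\sigma)$, and it is asymptotically equal to this quantity for $|(\xi,\xi')|\le t_0^{1/3}$. Next, by Lemma \ref{lem-mom},
\[
\int(\xi-\sigma)^+v(s,\xi,\xi')\rd\xi\rd\xi'=I(s)+O(b\,m(s))\to(4\pi)^{N/2}\alpha_i(\nu).
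\]
The region $|(\xi,\xi')|>t_0^{1/3}$ contributes $o(1)$ to this integral, since $v(s)\le e^{s\Delta}v(0)$ and $\sqrt s=t_0^{1/4}$. This proves \eqref{mid}.
\medskip

{\bf Step 4}. Proof of \eqref{edge}.

Put $z=y+\kappa\ln t_0$ and $v^*=t_0^\kappa v=e^zu_i$. For $j=0,1,2$, let
\[
Q_j=\{t_0-j\ell^3\le t\le t_0,\ 0\le z\le\ell,\ |x_k'|\le j\ell^2\mbox{ for all }k\}.
\]
For $j=1,2$, the function
\[
\Theta_j=2\cos\Big(\frac z\ell-\frac12\Big)\Big[e^{-(t-t_0+j\ell^3)/\ell^2}+\sum_{k=1}^{N-1}\frac{\cosh(x_k'/\ell)}{\cosh(j\ell)}\Big]
\]
is a positive solution of the heat equation in $Q_j$. It is at least $1$ on the bottom of $Q_j$ and on the faces $|x_k'|=j\ell^2$, and it is at most $Ce^{-\ell}$ in $Q_{j-1}$.

Fix $\ep\in(0,1)$ and let $t_0$ be large. We have $v^*\le C_0t_0^\kappa$ everywhere, $v^*\le C_0$ on $z=0$, and \eqref{mid} on $z=\ell$. The maximum principle gives
\[
v^*\le C_0+(\alpha_i(\nu)+\ep)z+C_0t_0^\kappa\Theta_2\quad\mbox{in }Q_2.
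\]
This holds for every $i$. Hence $qv^*\le C(1+z)^2e^{-z}\le C_1e^{-z/2}$ in $Q_1$, with $C_1$ independent of $\ep$, $\nu$ and $t_0$. A second application of the maximum principle gives
\[
v^*\ge(\alpha_i(\nu)-\ep)z-4C_1(1-e^{-z/2})-\alpha_i(\nu)\,\ell\,\Theta_1\quad\mbox{in }Q_1.
\]
The points of $Q_0$ are the points $(t_0,(X(t_0)+z)\nu)$ with $0\le z\le\ell$. Letting $t_0\to\infty$ and then $\ep\to0$, we obtain (i).
\medskip

{\bf Step 5}. Front limits and the proof of (iii).

Let $t_k\to\infty$ and $\nu_k\to\nu$. By parabolic estimates, a subsequence of $u(t+t_k,x+X(t_k)\nu_k)$ converges locally uniformly to a nonnegative solution $U$ of the system on $\R\times\R^N$. We call $U$ a \emph{front limit in the direction $\nu$}. Since
\[
|x+X(t_k)\nu_k|-X(t+t_k)\to\zeta:=x\cdot\nu-2t,
\]
it follows from \eqref{basic}, \eqref{edge} and the continuity of $\alpha$ that
\begin{equation}\label{lim}
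\|U\|\le1/a_-,\qquad\|e^\zeta U-\zeta\alpha(\nu)\|\le C\ \mbox{ for }\zeta\ge0 .
\end{equation}
This is true for every $A$, and $C$ is the same for all front limits of $u$.

Now let $A$ be symmetrizable. Suppose that two bounded nonnegative entire solutions satisfy the second estimate in \eqref{lim}, possibly with different constants. Their difference is $O(e^{-\zeta})$, so they coincide by Lemmas \ref{lem-contr} and \ref{lem-liou}. Applying this to $U$ and $U(t+\tau,x+2\tau\nu+x')$, with $\tau\in\R$ and $x'\perp\nu$, we see that $U$ depends only on $\zeta$. This gives the existence and uniqueness of $\Phi_{\alpha(\nu)}$, and $U=\Phi_{\alpha(\nu)}(\zeta)$. Uniqueness, compactness and the uniformity of $C$ also show that $\Phi_{\alpha(\nu)}$ is continuous in $\nu$, locally uniformly in $z$. As the sequences $t_k,\nu_k$ were arbitrary, (iii) follows. \hfill$\Box$

\section{Proof of Theorems \ref{th1} and \ref{th3}}

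Let $p$ be a stable equilibrium and $S=\{i:p_i>0\}$. Then $S\ne\emptyset$ and $(Ap)_i=1$ for $i\in S$. For $j\notin S$ the number $1-(Ap)_j$ is an eigenvalue of $Df(p)$, so $(Ap)_j>1$. Define a norm on $\R^n$ by
\[
\|h\|_p:=\max_{i\in S}\frac{h_i^+}{p_i}+\max_{i\in S}\frac{h_i^-}{p_i}+2a_+\sum_{j\notin S}|h_j|.
\]

\begin{lemma}\label{lem-norm}
Let $u\ge0$ solve the system in \eqref{sys}, let $\phi\ge0$ solve $\phi_t=\Delta\phi+\phi(1-\phi)$, and put $H=\|u-\phi p\|_p$. Then $H_t-\Delta H\le H$. If $\phi\equiv1$ and $\|u\|\le2/a_-$, then
\[
H_t-\Delta H\le(1-\delta_1)H,
\]
where $\delta_1\in(0,1)$ depends only on $A$ and $p$.
\end{lemma}

\begin{proof}
Consider the family of functions consisting of $\phi$ and $u_i/p_i$, $i\in S$. At a given point, let $\bar v$ be its largest member and $\underline v$ its smallest, and let $s=\sum_{j\notin S}u_j$. The smooth function $\bar v-\underline v+2a_+s$ lies below $H$ and equals $H$ at this point.

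Each member $v$ satisfies $v_t-\Delta v=v(1-q_v)$. Here $q_\phi=\phi$, and for $v=u_i/p_i$,
\[
q_v=\sum_{l\in S}a_{il}p_l\,\frac{u_l}{p_l}+\sum_{j\notin S}a_{ij}u_j,\qquad\sum_{l\in S}a_{il}p_l=1.
\]
With $\delta_0=\min_{i\in S}a_{ii}p_i\in(0,1]$, we thus have, at the given point,
\[
q_{\bar v}\ge\underline v+\delta_0(\bar v-\underline v),\qquad q_{\underline v}\le\bar v+a_+s,\qquad(Au)_j\ge\underline v\,(Ap)_j\ge\underline v\ \ (j\notin S).
\]
Therefore
\begin{align*}
(\partial_t-\Delta)(\bar v-\underline v+2a_+s)&\le H-\bar v\,[\underline v+\delta_0(\bar v-\underline v)]+\underline v\,(\bar v+a_+s)-2a_+\underline v\,s\\
&=H-\big[\delta_0\bar v(\bar v-\underline v)+a_+\underline v\,s\big].
\end{align*}
The last bracket is nonnegative, which gives the first assertion. If $\phi\equiv1$, then $\bar v\ge1$. The bracket is then at least $\min\{\delta_0,1/4\}H$ when $\underline v\ge1/2$, and at least $\delta_0/2$ when $\underline v<1/2$. Since $H$ is bounded for $\|u\|\le2/a_-$, the second assertion follows.
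\end{proof}

Our comparisons will take place in the part of a backward cone that lies behind the front.

\begin{lemma}\label{lem-geo}
Let $E\subset\Sp$ be open, $c\in[0,2)$, and let $\mathcal K\subset\Omega_c(E)$ be compact. There exist $\sigma>0$ and a compact set $E'\subset E$ with the following property. Given $g\in C(\Sp)$, for all large $t_0$ and all $x_0\in t_0\mathcal K$, the set
\[
Q=\big\{(t,x):\ 1<t\le t_0,\ \ |x-x_0|<c(t_0-t)+\sigma t_0,\ \ |x|<X(t)+g(x/|x|)\big\}
\]
contains $(t_0,x_0)$ and lies in $\{t\ge\sigma t_0\}$. Every point of its parabolic boundary is of one of two types:
\[
{\rm (I)}\ \ |x-x_0|=c(t_0-t)+\sigma t_0;\qquad{\rm (II)}\ \ x=(X(t)+g(\nu))\nu\mbox{ with }\nu\in E'.
\]
\end{lemma}

\begin{proof}
By compactness, there is $\sigma>0$ such that $|\xi|\ge c+4\sigma$ and $|\xi-2\tau\nu|\ge c(1-\tau)+4\sigma$ for $\xi\in\mathcal K$, $\tau\in[0,1]$ and $\nu\notin E$. Let $E'$ be the set of $\nu$ such that $|\xi-2\tau\nu|\le c(1-\tau)+2\sigma$ for some $\xi\in\mathcal K$ and $\tau\in[0,1]$. It is a compact subset of $E$.

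Since $\mathcal K\subset B_2$, we have $(t_0,x_0)\in Q$ for large $t_0$. In $\overline Q$ we have $3\sigma t_0\le|x|\le2t+\max g$, so $t\ge\sigma t_0$ and $\overline Q$ does not meet $\{t=1\}$. If a point of $\overline Q$ has $x=(X(t)+g(\nu))\nu$, then $x/t_0=2\tau\nu+O(t_0^{-1}\ln t_0)$ with $\tau=t/t_0$, and hence $\nu\in E'$.
\end{proof}

{\bf Proof of Theorem \ref{th3}.}

{\bf Step 1}. Reduction to a scalar inequality.

By Lyapunov's theorem, there exist $\gamma>0$ and an inner product, with norm $|\cdot|_*$, such that $\langle h,Df(p)h\rangle_*\le-2\gamma|h|_*^2$. Consider a nonnegative solution with $\|u\|\le2/a_-$, and put $h=u-p$ and $H=\|h\|_p$. Then
\[
(\partial_t-\Delta)|h|_*\le-2\gamma|h|_*+C|h|_*^2.
\]
Fix $r\in(1,2)$ and $\lambda\in(0,1)$ with $r(1-\delta_1)<\lambda^2$. By Lemma \ref{lem-norm}, $(\partial_t-\Delta)H^r\le r(1-\delta_1)H^r$. As $h$ is bounded, $|h|_*^2\le CH^r$. So for a small fixed $\ep>0$, the function $V:=H^r+\ep|h|_*$ satisfies
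\[
V_t-\Delta V\le\lambda^2H^r-2\gamma\ep|h|_*.
\]
Since $r>1$, there is $\ep_0>0$ such that
\begin{equation}\label{V}
V_t-\Delta V\le\lambda^2V\ \mbox{ everywhere},\qquad V_t-\Delta V\le-\gamma V\ \mbox{ where }V\le\ep_0.
\end{equation}
Fix $\mu\in(\lambda,1)$, and set $c=2\mu$ and $\ep_1=\frac12(1-\lambda^2/\mu^2)\ep_0$. All these constants depend only on $A$ and $p$. By \eqref{basic}, \eqref{V} applies to the solution of \eqref{sys} for large $t$.
\medskip

{\bf Step 2}. We choose $L$ and $\eta$ such that, with $g(\nu)=\ln(\|\alpha(\nu)\|/\|p\|)-L$,
\begin{equation}\label{behind}
\limsup_{t\to\infty}\ \sup_{\nu\in E}V\big(t,(X(t)+g(\nu))\nu\big)\le\ep_1/2.
\end{equation}

Let $U$ be a front limit in a direction $\nu\in\overline E$. Put
\[
\zeta'=\zeta-\ln\frac{\|\alpha(\nu)\|}{\|p\|},\qquad\beta=\frac{\|p\|}{\|\alpha(\nu)\|}\alpha(\nu),\qquad H_1=\|U-\phi_*(\zeta')p\|_p.
\]
Then $H_1\le C_2$ and $\|\beta-p\|_p\le C_2\eta$, with $C_2=C_2(A,p)$. By \eqref{lim} and Proposition B, $e^{\zeta'}H_1\le C_2\eta\,(\zeta')^++C$. Lemma \ref{lem-norm} allows us to apply Lemma \ref{lem-liou} in the half space $\zeta'\ge-2L$. On $\zeta'=-L$ it gives
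\[
\|U-p\|_p\le C_2e^{-L}+C_2\eta Le^L+(1-\phi_*(-L))\|p\|_p.
\]
Taking first $L$ large and then $\eta$ small, depending only on $A$ and $p$, we make the right side so small that the corresponding value of $V$ is at most $\ep_1/2$. As $U$ was arbitrary, \eqref{behind} follows.
\medskip

{\bf Step 3}. Comparison in the wake.

Let $\mathcal K\subset\Omega_c(E)$ be compact, and let $Q$ be given by Lemma \ref{lem-geo}. Define
\[
\overline V(t,x)=\ep_1+e^{-\mu[c(t_0-t)+\sigma t_0/2]}\,\Psi(x-x_0),\qquad\Psi(x)=\frac1{|\Sp|}\int_\Sp e^{\mu x\cdot\nu}\rd\nu.
\]
We have $\Delta\Psi=\mu^2\Psi$ and $\Psi(x)\ge C^{-1}(1+|x|)^{-(N-1)/2}e^{\mu|x|}$. Hence $\overline V\to\infty$ as $t_0\to\infty$, uniformly at the boundary points of type (I). At those of type (II), $V<\ep_1$ by \eqref{behind}. So $V<\overline V$ on the parabolic boundary of $Q$ when $t_0$ is large.

At a first point of $Q$ where $V=\overline V$, the number
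\[
\overline V_t-\Delta\overline V=\mu^2(V-\ep_1)>0
\]
would be bounded above by the right sides in \eqref{V}. This is impossible if $V\le\ep_0$. It is also impossible if $V>\ep_0$, by the choice of $\ep_1$. Therefore
\[
V(t_0,x_0)\le\ep_1+e^{-\mu\sigma t_0/2}\le\ep_0\quad\mbox{for large }t_0\mbox{ and all }x_0\in t_0\mathcal K.
\]

Finally, let $t_k\to\infty$ and $x_k\in t_k\mathcal K$. Applying the last estimate to a compact neighbourhood of $\mathcal K$, we see that any limit of $u(t+t_k,x+x_k)$ is an entire solution for which $V\le\ep_0$ everywhere. By \eqref{V} and the maximum principle, it satisfies $V(t,\cdot)\le\ep_0e^{-\gamma(t-s)}$ for all $s<t$, so it equals $p$. Thus $u(t_k,x_k)\to p$. \hfill$\Box$
\bigskip

{\bf Proof of Theorem \ref{th1}.} Fix a continuous function $\chi_0\not\equiv0$, supported in $[-1,0]$, with $0\le\chi_0\le1$. For $R\geq 2$ put
\begin{equation}\label{chi}
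\chi_R(x)=R^{-(N-1)/2}e^{-|x|}\chi_0(|x|-R).
\end{equation}
By Laplace's method on the sphere, there is $\mu_0>0$ such that, for every continuous function $\beta$ on $\Sp$,
\begin{equation}\label{laplace}
\lim_{R\to\infty}\int e^{x\cdot\nu}\chi_R(x)\beta(x/|x|)\rd x=\mu_0\beta(\nu)\quad\mbox{uniformly for }\nu\in\Sp.
\end{equation}

Let $\eta$ be the smallest, and $c$ the largest, of the constants that Theorem \ref{th3} assigns to $p^1,\dots,p^J$. By a partition of unity, there is a continuous $\beta:\Sp\to(0,\infty)^n$ such that
\begin{equation}\label{target}
\Big\|\frac{\beta}{\|\beta\|}-\frac{p^j}{\|p^j\|}\Big\|<\eta\quad\mbox{on }\overline{O_j},\quad1\le j\le J.
\end{equation}
Take $u^0(x)=\delta\chi_R(x)\beta(x/|x|)$, with $R$ large and then $\delta$ small. By \eqref{laplace} and Theorem \ref{th2} (ii), \eqref{target} holds with $\alpha[u^0]$ in place of $\beta$. It continues to hold for nearby admissible data supported in $\overline B_R$. Theorem \ref{th3} now gives the conclusion. \hfill$\Box$

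\section{Proof of Theorems \ref{th4} and \ref{th5}}

In this section $(\mathbf K)$ holds, so $a_-=1$.
\medskip

{\bf Proof of Theorem \ref{th4}.}

{\bf Step 1}. We show that, for every compact $E'\subset E_i$,
\begin{equation}\label{win}
\lim_{L\to\infty}\limsup_{t\to\infty}\max_{\nu\in E'}\big\|u\big(t,(X(t)-L)\nu\big)-P_i\big\|=0.
\end{equation}

For a nonnegative solution $U$, put $v_j=(k_j-1)U_j$ and $\Sigma=\sum_jk_jU_j\ge\sum_jv_j$. Then $(\partial_t-\Delta)v_j=v_j(1-\Sigma+v_j)$. For $j\ne i$ and $\theta\in(0,1)$, the function $D=v_j-\theta v_i$ satisfies
\begin{equation}\label{ratio}
D_t-\Delta D=(1-\Sigma+v_j+\theta v_i)D-\theta(1-\theta)v_i^2.
\end{equation}
Du, Ni and Shi \cite[Section 2]{DNS} use an identity of this kind to bound the ratio of two competitors with the same dispersal.

Choose $\theta\in(0,1)$ such that $(k_j-1)\alpha_j\le\theta(k_i-1)\alpha_i$ on $E'$ for all $j\ne i$. Let $U$ be a front limit in a direction $\nu\in E'$. By \eqref{ratio}, $(\partial_t-\Delta)D^+\le D^+$, and by \eqref{lim}, $e^\zeta D^+$ is bounded. So $D^+\equiv0$ by Lemma \ref{lem-liou}. In view of \eqref{rho}, the same argument applies to $(\phi-\|U\|)^+$, where $\phi=a_+^{-1}\phi_*\big(\zeta-\ln(a_+\|\alpha(\nu)\|)\big)$. Hence
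\begin{equation}\label{two}
v_j\le\theta v_i\ \ (j\ne i),\qquad\|U\|\ge a_+^{-1}\phi_*\big(\zeta-\ln(a_+\|\alpha(\nu)\|)\big).
\end{equation}

If \eqref{win} fails, there exist $L_k\to\infty$ and front limits $U^k$ in directions $\nu_k\in E'$ such that $U^k(0,-L_k\nu_k)$ stays away from $P_i$. A subsequence of $U^k(t,x-L_k\nu_k)$ converges to a bounded entire solution $U\not\equiv P_i$. By \eqref{two}, it satisfies $v_j\le\theta v_i$ and $\|U\|\ge1/a_+$ everywhere, so $\inf U_i>0$.

Suppose that $\theta_*:=\sup v_j/v_i\in[0,\theta]$ is positive for some $j\ne i$. After further translations and a passage to the limit, the supremum is attained. Then $v_j-\theta_*v_i$ has an interior maximum equal to $0$, which contradicts \eqref{ratio} with $\theta_*$ in place of $\theta$. Thus $U_j\equiv0$ for all $j\ne i$. Now $U_i$ is a bounded entire solution of the Fisher-KPP equation with positive infimum, so $U_i\equiv1$ by comparison with the ODE. This contradiction proves \eqref{win}.
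\medskip

{\bf Step 2}. Construction of a barrier.

Let $a=\max_{j\ne i}k_j$, $b=k_i$ and $s=\sum_{j\ne i}u_j$. Then
\begin{equation}\label{pair}
(\partial_t-\Delta)u_i\ge u_i(1-u_i-as),\qquad(\partial_t-\Delta)s\le s(1-s-bu_i).
\end{equation}
Let $(\phi_1,\phi_2)$ be the front of Proposition B, whose speed is $c_i$. We perturb it in the manner of Fife and McLeod \cite{FM}, with the weights used in \cite[Section 2]{BG}. Take smooth functions $\pi_1,\pi_2\ge1$ with $(\pi_1,\pi_2)=(2a,1)$ on $(-\infty,-1]$ and $(\pi_1,\pi_2)=(1,2b)$ on $[1,\infty)$, and put
\[
\Gamma_1=\phi_1-\ep\pi_1,\qquad\Gamma_2=\phi_2+\ep\pi_2.
\]
Fix $c'<c_i$. Then, uniformly on $\R$,
\begin{align*}
&-c'\Gamma_1'-\Gamma_1''-\Gamma_1(1-\Gamma_1-a\Gamma_2)\\
&\qquad=(c_i-c')\phi_1'+\ep\big[c'\pi_1'+\pi_1''+(1-2\phi_1-a\phi_2)\pi_1+a\phi_1\pi_2\big]+O(\ep^2),\\
&-c'\Gamma_2'-\Gamma_2''-\Gamma_2(1-\Gamma_2-b\Gamma_1)\\
&\qquad=(c_i-c')\phi_2'-\ep\big[c'\pi_2'+\pi_2''+(1-2\phi_2-b\phi_1)\pi_2+b\phi_2\pi_1\big]+O(\ep^2).
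\end{align*}
The first bracket tends to $-a$ at $-\infty$ and to $1-a$ at $\infty$. The second tends to $1-b$ and $-b$, respectively. On compact sets, $-\phi_1'$ and $\phi_2'$ have positive lower bounds. So for every small $\ep>0$, the first expression has a negative supremum and the second has a positive infimum.

Let $d(x)=(1+|x-x_0|^2)^{1/2}$ and $\xi=d(x)-r(t)$, where $r'\equiv c'$. Then
\[
(\partial_t-\Delta)\Gamma_l(\xi)=-c'\Gamma_l'-\Gamma_l''+O\big((|\Gamma_l'|+|\Gamma_l''|)/d\big),\qquad l=1,2.
\]
The error is uniformly small when $r$ is large, because either $d\ge r/2$ or $\xi\le-r/2$, and $\Gamma_l',\Gamma_l''$ are bounded and vanish at $-\infty$. Hence, for large $r$, the pair $(\Gamma_1(\xi),\Gamma_2(\xi))$ satisfies the inequalities opposite to \eqref{pair}, strictly. By considering a first point of contact, we conclude that
\begin{equation}\label{order}
u_i>\Gamma_1(\xi),\qquad s<\Gamma_2(\xi)
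\end{equation}
holds in a bounded space-time domain in which $r$ is large, provided that it holds on the parabolic boundary.

There are two situations in which \eqref{order} is automatic. The first is when $\|u-P_i\|\le\ep$, since $\Gamma_1<1-\ep$ and $\Gamma_2>\ep$. The second is when $\xi$ and $t$ are large, since then $\Gamma_1<0$ and $\Gamma_2>1+\ep>s$ by \eqref{basic}. On the other hand, if \eqref{order} holds and $-\xi$ and $t$ are large, then \eqref{basic} gives
\begin{equation}\label{close}
\|u-P_i\|\le(2a+2)\ep.
\end{equation}

{\bf Step 3}. We show that $P_i$ occupies $\Omega_{c_0}(E_i)$, where $c_0=\max\{0,-c_i\}$.

A compact set $\mathcal K\subset\Omega_{c_0}(E_i)$ is contained in $\Omega_c(E_i)$ for some $c\in(c_0,2)$. Take $\sigma$ and $E'$ from Lemma \ref{lem-geo}, and use Step 2 with $c'=-c$ and $r(t)=c(t_0-t)+\sigma t_0/2$. Let $Q$ correspond to $g\equiv-L$. By \eqref{win}, we can fix $L$ so that $\|u-P_i\|\le\ep$ at the boundary points of type (II) for large $t_0$. At those of type (I), $\xi\ge\sigma t_0/2$. Thus \eqref{order} holds in $Q$. At $(t_0,x_0)$ we have $\xi=1-\sigma t_0/2$, so \eqref{close} holds there for all large $t_0$ and all $x_0\in t_0\mathcal K$. As $\ep$ is arbitrarily small, the claim follows. This proves the theorem when $c_i\le0$.
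\medskip

{\bf Step 4}. The case $c_i>0$.

The set $\Lambda_{c_i}(E_i)$ is covered by the balls $B_{c'(1-\tau)}(\tau y)$ with $c'\in(0,c_i)$, $\tau\in(0,1)$ and $y\in\Omega_0(E_i)$. Fix such a ball and put $x_0=\tau t_0y$. By Step 3, there is $\sigma>0$ such that $u(\tau t_0,\cdot)\to P_i$ uniformly on $\overline B_{\sigma t_0}(x_0)$ as $t_0\to\infty$. We use Step 2, with $r(t)=c'(t-\tau t_0)+\sigma t_0/2$, in the domain
\[
\{\tau t_0<t\le t_0,\ |x-x_0|<c'(t-\tau t_0)+\sigma t_0\}.
\]
For large $t_0$, we have $\|u-P_i\|\le\ep$ on its bottom and $\xi\ge\sigma t_0/2$ on its side. Hence \eqref{order} holds in this domain, and \eqref{close} holds for $t=t_0$ and $|x-x_0|\le c'(1-\tau)t_0$. So $P_i$ occupies each of these balls, and therefore their union. \hfill$\Box$
\bigskip

{\bf Proof of Theorem \ref{th5}.} We take $\chi=\chi_R$ from \eqref{chi}, with $R$ large. For $\ep\in[0,1]^n$, let $u^\ep$ be the solution with data $\psi_i+\ep_i\chi_R$, and let $\alpha^\ep$ be the corresponding function on $\Sp$. In Steps 1 and 2 all constants are independent of $R$ and $\ep$. This is true of $C_0$ in \eqref{basic}, because $\chi_R\le e^{-|x|}$.
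\medskip

{\bf Step 1}. An estimate for differences of solutions.

By \eqref{rho}, $\|u^\ep\|\ge\underline\rho$, where $\underline\rho_t=\Delta\underline\rho+\underline\rho(1-a_+\underline\rho)$ and $\underline\rho(0,x)=\|\psi(x)\|$. Theorem \ref{th2} (i) with $n=1$ gives $z_1>0$ and a large $t_1>1$ such that $\underline\rho$ has a positive lower bound on $\{t\ge t_1,\ |x|=X(t)+z_1\}$. Small positive constants are lower solutions. So for some $\delta_2>0$,
\begin{equation}\label{lower}
\|u^\ep(t,x)\|\ge\delta_2\quad\mbox{for }t\ge t_1,\ |x|\le X(t).
\end{equation}

Suppose that $\ep$ and $\ep'$ differ only in the $i$-th coordinate. Put $h=(u^\ep-u^{\ep'})/(\ep_i-\ep_i')$ and $H=\mathcal N(h)$, with the norm $\mathcal N$ of Lemma \ref{lem-contr}. Then $h(0,\cdot)=\chi_RP_i$ and $H_t-\Delta H\le H$, so
\begin{equation}\label{crude}
H\le Ce^{2t-|x|}.
\end{equation}
By \eqref{lower} and Lemma \ref{lem-contr}, there is $\lambda\in(0,1)$ such that $H_t-\Delta H\le(2\lambda-\lambda^2)H$ in $\{t>t_1,\ |x|<X(t)\}$. On the parabolic boundary of this region, $H\le Ct^\kappa$ and $|x|\le2t$. Comparison with $Ct^\kappa e^{\lambda(2t-x\cdot\nu)}$, for all $\nu\in\Sp$, gives
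\begin{equation}\label{fine}
H\le C(1+t)^\kappa e^{\lambda(2t-|x|)}
\end{equation}
in this region. Outside it, \eqref{fine} follows from \eqref{crude}.
\medskip

{\bf Step 2}. Strict monotonicity.

We have $\|h_t-\Delta h-h\|\le C(\|u^\ep\|+\|u^{\ep'}\|)\|h\|$. By \eqref{basic}, \eqref{marg}, \eqref{laplace} and \eqref{fine}, Lemma \ref{lem-mom} applies to $w=\hat h_j$ and $W=C\hat H$, with $\theta=(1-\lambda)/2$ and $K$ independent of $R$. Therefore
\begin{align*}
(4\pi)^{N/2}\,\frac{\alpha_j^\ep(\nu)-\alpha_j^{\ep'}(\nu)}{\ep_i-\ep_i'}&=\delta_{ij}\int(x\cdot\nu)^+e^{x\cdot\nu}\chi_R\rd x+O(\sqrt R\ln R)\\
&=(\delta_{ij}\mu_0+o(1))R
\end{align*}
as $R\to\infty$, uniformly in $\nu,\ep,\ep'$, where $\delta_{ij}$ is the Kronecker symbol. We fix $R$ so large that, for all $\nu$ and all $i\ne j$,
\[
g_{ij}(\ep,\nu):=(k_i-1)\alpha_i^\ep(\nu)-(k_j-1)\alpha_j^\ep(\nu)\quad\mbox{is strictly increasing in }\ep_i.
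\]

{\bf Step 3}. Conclusion.

The closed set $\{g_{ij}=0\}\subset[0,1]^n\times\Sp$ meets each line in the $\ep_i$ direction at most once. By Fubini's theorem, for almost every $\ep$ all the sets $\{\nu:g_{ij}(\ep,\nu)=0\}$ are null. This proves (i).

If $k_1=\dots=k_n$, then all $c_i=0$. Part (ii) follows from (i), Theorem \ref{th4} and dominated convergence, using \eqref{basic}.

Let $n=2$, and fix a countable base of open sets of $\Sp$. If some $\nu$ lies neither in $E_2$ nor in $\overline{E_1}$, then $\max_{\overline O}g_{12}(\ep,\cdot)=0$ for some member $O$ of the base. For given $O$ and $\ep_2$, this happens for at most one $\ep_1$. Hence $\Sp\setminus E_2=\overline{E_1}$ for almost every $\ep$. If moreover $k_1>k_2$ and $E_1\ne\emptyset$, then $c_1=-c_2>0$ and
\[
\Omega_{c_1}(E_2)=B_2\setminus\bigcup_{\nu\in\overline{E_1},\ 0\le\tau\le1}\{x:|x-2\tau\nu|\le c_1(1-\tau)\}=B_2\setminus\overline{\Lambda_{c_1}(E_1)}.
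\]
Now (iii) follows from Theorem \ref{th4}. \hfill$\Box$

\section{Appendix: two comparison lemmas}

Let $H$ be a convex function of smooth solutions, such as a norm or a positive part. In this paper, $H_t-\Delta H\le g$ means that at each point there is a $C^{1,2}$ function which lies below $H$, equals $H$ at that point, and satisfies the inequality there. Such inequalities can be added. They pass to increasing convex functions of $H$ by taking a tangent line. They imply the same inequalities in the viscosity sense, so the usual maximum principles apply. For the linear inequality $H_t-\Delta H\le H$ they also imply the distributional form \cite{Ish}, which is the one used in Lemma \ref{lem-mom}.

\begin{lemma}\label{lem-liou}
Let $\zeta=x\cdot\nu-2t-\zeta_1$, with $\nu\in\Sp$ and $\zeta_1\in\R$. Suppose that $H\ge0$ is bounded and continuous on $\R\times\R^N$, and that
\[
H_t-\Delta H\le H,\qquad e^\zeta H\le\eta\zeta^++C
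\]
for some $\eta,C\ge0$. Then, for every $\zeta_0\in\R$,
\[
e^\zeta H\le e^{\zeta_0}\sup H+\eta(\zeta-\zeta_0)\quad\mbox{for }\zeta\ge\zeta_0.
\]
In particular, $H\equiv0$ if $\eta=0$.
\end{lemma}

\begin{proof}
In the variables $(t,\zeta,x')$, the function $v=e^\zeta H-e^{\zeta_0}\sup H-\eta(\zeta-\zeta_0)$ is a lower solution of the heat equation in $\{\zeta>\zeta_0\}$. It is bounded above by some $C'>0$, and $v\le0$ on $\zeta=\zeta_0$. Comparison from any time $s<t$ gives
\[
v(t,\zeta,x')\le C'\,{\rm erf}\Big(\frac{\zeta-\zeta_0}{2\sqrt{t-s}}\Big).
\]
Letting $s\to-\infty$, we get $v\le0$. The last assertion follows by letting $\zeta_0\to-\infty$.
\end{proof}

The next lemma is a strict version of the familiar $L^1$ estimate for symmetric competition.

\begin{lemma}\label{lem-contr}
Suppose that $b_{ij}:=\omega_ia_{ij}$ is symmetric, with all $\omega_i>0$. There exist a norm $\mathcal N$ on $\R^n$ and $\delta>0$ such that, for any two nonnegative solutions $u,u'$ of the system in \eqref{sys}, the function $H=\mathcal N(u-u')$ satisfies
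\[
H_t-\Delta H\le\big(1-\delta\|u+u'\|\big)H.
\]
\end{lemma}

\begin{proof}
Let $\mathcal N(h)=\sum_i\omega_i|h_i|+\ep\,|\sum_i\omega_ih_i|$, with $\ep\in(0,1)$ small. Put $h=u-u'$ and $\bar u=(u+u')/2$. Then
\[
(\partial_t-\Delta)h_i=h_i-\sum_ja_{ij}(h_i\bar u_j+\bar u_ih_j).
\]
At a given point, choose $\sigma_i,\tau\in\{-1,1\}$ with $\sigma_ih_i=|h_i|$ and $\tau\sum_i\omega_ih_i\ge0$. The function $Y=\sum_i\omega_i(\sigma_i+\ep\tau)h_i$ lies below $H$ and equals $H$ at this point. There, by the symmetry of $b_{ij}$,
\[
Y_t-\Delta Y=H-\sum_i\bar u_iT_i,\qquad T_i:=\sum_jb_{ij}(1+\sigma_i\sigma_j+2\ep\tau\sigma_j)|h_j|.
\]
It suffices to show that $T_i\ge\delta'\|h\|$ for some $\delta'>0$.

If $\sigma_i=-\tau$, each factor in parentheses equals $2\ep$ or $2-2\ep$, and the bound is clear. If $\sigma_i=\tau$, the factor equals $2+2\ep$ when $\sigma_j=\tau$, and $-2\ep$ when $\sigma_j=-\tau$. The choice of $\tau$ gives $\sum_{\sigma_j=-\tau}\omega_j|h_j|\le\sum_{\sigma_j=\tau}\omega_j|h_j|$. So the bound holds in this case too, once $\ep$ is small in terms of $A$ and $\omega$.
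\end{proof}

\end{document}
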